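\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}
\newenvironment{algorithmbox}
  {\begin{mdframed}[nobreak=true]\begin{algorithm}}
  {\end{algorithm}\end{mdframed}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\SSBM}{\mathrm{SSBM}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\RPQ}{R_{P,Q}}
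\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that the low-degree conjecture implies\\
hardness of recovery below the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ding, Hua, Slot and Steurer states that, under the low-degree
conjecture, no algorithm running in time $\exp(n^{0.99})$ achieves correlation
$n^{-0.49}$ with the communities of the symmetric stochastic block model below
the Kesten--Stigum threshold. We give a short, self-contained proof. Their
reduction from testing to recovery uses a semidefinite projection, an
approximate decoupling and Bernstein's inequality. We replace all three by one
variance computation. We also prove the low-degree bound that they import, in
less than a page.

Cross-validation, in their version and in ours, invokes the conjecture at a
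slightly larger average degree than the one at which recovery is excluded. Their
theorem is stated without this shift. We obtain it exactly as stated by a second
short argument, which does not split the graph: under the conjecture, a slightly
smoothed algorithm agrees with a low-degree polynomial on planted inputs. This
argument excludes every correlation $\omega(n^{-1/2})$, which is optimal. Under
the extended conjecture it also handles $n^{o(1)}$ communities.
\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic block model is the standard example of a sharp computational
threshold in inference. Above the \emph{Kesten--Stigum (KS) threshold} its
communities can be estimated in polynomial time \cite{Mas14,AS18}, and below the
threshold this is predicted to be impossible \cite{DKMZ11}. Ding, Hua, Slot and
Steurer \cite{DHSS25} derived a strong form of this prediction from a conjecture
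about hypothesis testing. This paper simplifies their derivation.

\paragraph{Recovery in the symmetric stochastic block model.}
We use the model and the notion of recovery of \cite{DHSS25}.

\begin{definition}[Symmetric stochastic block model]
Let $k\ge2$ be an integer, $d\ge1$ and $\e\in[0,1]$. Draw labels
$x_1,\dots,x_n\in[k]$ independently and uniformly, and define the
\emph{membership matrix} by $M_{ij}=\mathbf 1_{x_i=x_j}-\frac1k$. Given the
labels, a graph $Y\sim\SSBM(n,\frac dn,\e,k)$ contains each pair $e=\{i,j\}$
independently with probability $(1+\e M_e)\frac dn$. For $\e=0$ this is the
Erd\H{o}s--R\'enyi graph $\bbG(n,\frac dn)$.
\end{definition}

\begin{definition}[Recovery rate]
An algorithm \emph{achieves recovery rate $\delta$} if, on input
$Y\sim\SSBM(n,\frac dn,\e,k)$, it returns a nonzero $A\in\R^{n\times n}$ such
that $\iprod{A,M}\ge\delta\norm A\norm M$ with probability $\Omega(1)$. Here
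$\norm\cdot$ is the Frobenius norm.
\end{definition}

The KS threshold is $\e^2d=k^2$. Above it a constant rate is achievable. At any
parameters, the identity matrix achieves rate $\frac12n^{-1/2}$.

\paragraph{The low-degree conjecture.}
For a block model $P$ and an Erd\H{o}s--R\'enyi model $Q$, write
\[
  \RPQ(f)=\frac{\E_Pf(Y)}{\sqrt{\E_Qf(Y)^2}}.
\]
The following is Conjecture~1.3 of \cite{DHSS25}, which adapts a conjecture of
Moitra and Wein \cite{MW23}. As in \cite{DHSS25}, a test may be randomized, and
expectations then include its coins.

\begin{conjecture}[Low-degree conjecture]\label{conj:ld}
Fix $b\in[0,1]$. If $\RPQ$ is $O(1)$ on polynomials of degree at most $n^b$,
then $\RPQ(f)=O(1)$ for every $[0,1]$-valued $f$ that is computable in time
$\exp(n^b)$ and has $\E_Pf\ge\Omega(1)$.
\end{conjecture}

\paragraph{From testing to recovery.}
The proof in \cite{DHSS25} holds out some edges, runs the recovery algorithm on
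the others, and checks the output against the held-out edges. The output is
first projected onto a set of bounded matrices by a semidefinite program
\cite{HS17}. The two edge sets are then approximately decoupled, so that
Bernstein's inequality can be applied. The premise of the conjecture is supplied
by a theorem of \cite{BBKMW21}.

\begin{question}
Can the lower bound for recovery be derived from Conjecture~\ref{conj:ld}
without this machinery?
\end{question}

\section{Main result}

\subsection{Computational lower bound below the KS threshold}

Our first theorem is the main conclusion of \cite{DHSS25}. Taking
$\alpha=\gamma=0.01$ gives the rate $n^{-0.49}$ for $\e^2d\le0.99k^2$.

\begin{theorem}[Lower bound for recovery]\label{thm:main}
Fix $\alpha>0$ and $\gamma\in(0,\frac12]$. Let $k=O(1)$, $d\le n^{o(1)}$ and
$\e^2d\le(1-\gamma)k^2$. Assuming Conjecture~\ref{conj:ld}, no algorithm running
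in time $\exp(n^{0.99})$ achieves recovery rate $n^{-1/2+\alpha}$ in
$\SSBM(n,\frac dn,\e,k)$.

The conjecture is needed only for $P=\SSBM(n,\frac{d_0}n,\e_0,k)$ and
$Q=\bbG(n,\frac{d_0}n)$, where $d_0=(1+\gamma)d$ and
$\e_0=\max\{\e,d^{-1/2}\}$.
\end{theorem}

The constant $\gamma$ may be decreased at will, and $\e_0=\e$ unless the signal
is very weak. The same shift in the degree occurs in \cite{DHSS25}. The test
there (Algorithm~A.2) deletes an $\eta$ fraction of the edges before calling the
recovery algorithm, so it converts the conjecture at degree $d$ into hardness at
degree $(1-\eta)d$. It is analyzed for $\e^2d=\Omega(k^2)$.

\subsection{Computational lower bound without a shift of parameters}

The theorem as printed in \cite{DHSS25} assumes the conjecture for degrees in
$[0.999d,d]$ and concludes hardness at degree $d$. The shift is harmless if one
assumes the conjecture for all block models, or asks the algorithm to work at
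all nearby degrees. Read literally, however, the statement asks for more than
the reduction gives. Our second theorem proves the literal statement, using only
the instance of the conjecture at degree $d$.

\begin{theorem}[Lower bound at the same parameters]\label{thm:same}
Fix $\gamma\in(0,1)$. Let $k\le n^{o(1)}$, $d=o(n)$ and
$\e^2d\le(1-\gamma)k^2$. Let $P=\SSBM(n,\frac dn,\e,k)$ and
$Q=\bbG(n,\frac dn)$. For this one pair, assume Conjecture~\ref{conj:ld} if
$k=O(1)$, and its extension, Conjecture~\ref{conj:ext}, otherwise. Then no
algorithm running in time $\exp(n^{0.99})$ achieves recovery rate
$\omega(k^2/\sqrt n)$ in $P$.
\end{theorem}

This contains Theorem~2.1 of \cite{DHSS25}, its full version Theorem~A.1, and
Theorem~2.2 on a diverging number of blocks, each under the hypotheses printed
there. For constant $k$ the rate is optimal, as the identity matrix shows.

\paragraph{Related work.}
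The plan of turning a recovery algorithm into a one-sided test is due to
\cite{DHSS25} and, concurrently, to Li \cite{Li25}. Li \cite{Li26} later
combined the cross-validation of \cite{DHSS25} with the algorithmic contiguity
of \cite{Li25}. This gives lower bounds for weak recovery in many models,
including block models with $k\ll n^{1/8}$, from the low-degree conjecture for
an auxiliary problem with many samples. Sohn and Wein \cite{SW25} prove
unconditional lower bounds for low-degree estimators.

Our proof of Theorem~\ref{thm:main} keeps the cross-validation of \cite{DHSS25}
and removes the rest. Sample splitting followed by Chebyshev's inequality is
itself a standard recipe; see \cite[Section~17.2]{BB20}. The reduction behind
Theorem~\ref{thm:same} is new as far as we know. It is related in spirit to work
of Nagda and Raghavendra \cite{NR25}, who show under the planted clique
conjecture that efficient tests do not beat the low-degree advantage. Its
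analytic input is known. Contractivity of Markov semigroups in a complex sector
is due to Liskevich and Perelmuter \cite{LP95}. Combining it with an analytic
map of the disc is a method from the study of heat smoothing \cite{MN14,EI20},
and Lemma~\ref{lem:approx} is a dual form of those estimates for the biased
cube. We include proofs of everything we use.

\section{Preliminaries}

\subsection{Low-degree framework}

\paragraph{Notation.}
Put $p=d/n$. For a set $S$ of pairs let
$\chi_S(Y)=\prod_{e\in S}(Y_e-p)/\sqrt{p(1-p)}$. These functions form an
orthonormal basis for $Q=\bbG(n,p)$. A function $F$ of the graph with values in
a Euclidean space expands as $F=\sum_S\widehat F(S)\chi_S$, and we write
$\norm F_{L^q}=(\E_Q\norm{F(Y)}^q)^{1/q}$. We always have
$n/k\le\norm M\le n$, because $1/k\le|M_{ij}|\le1$.

Throughout, $n$ is large and the model parameters are known to the tests.
Running time counts arithmetic operations and coin flips. We stop a recovery
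algorithm when its time is up and normalize its output, so that it returns a
matrix $A(Y)$ with $\norm{A(Y)}=1$ on every input.

\paragraph{Low-degree bound.}
In the next lemma $M^{\otimes0}=1$ and $0^0=1$.

\begin{lemma}[Low-degree bound]\label{lem:ld}
Let $P$ and $Q$ be as in Theorem~\ref{thm:same}, and let $D=n^{0.995}$. There is
a constant $C=C(\gamma)$ such that, for every integer $0\le m\le D$ and every
polynomial $H$ of degree at most $D$ with values in
$(\R^{n\times n})^{\otimes m}$,
\[
  \E_P\iprod{H(Y),M^{\otimes m}}\le C^{k^2}(Cmn)^{m/2}\,\norm H_{L^2}.
\]
\end{lemma}

The case $m=0$ is the usual bound on the low-degree likelihood ratio
\cite{Hop18,BBKMW21}, and it is the only case needed for Theorem~\ref{thm:main}.
Estimators normalized under $Q$, as in the case $m=1$, were studied in
\cite{HS17}.

\paragraph{Extended low-degree conjecture.}
For diverging $k$ we use Conjecture~3.2 of \cite{DHSS25}.

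\begin{conjecture}[Extended low-degree conjecture]\label{conj:ext}
Fix $b\in[0,1]$. Every $[0,1]$-valued $f$ that is computable in time $\exp(n^b)$
and has $\E_Pf\ge\Omega(1)$ satisfies
$\RPQ(f)\le O(1)\cdot\max_{\deg h\le n^b}\RPQ(h)$.
\end{conjecture}

The conjectures enter our proofs only through the following consequence.

\begin{corollary}[No one-sided tests]\label{cor:test}
Under the hypotheses of Theorem~\ref{thm:same}, a test that runs in time
$\exp(n^{0.995})$ and accepts with probability $\Omega(1)$ under $P$ accepts
with probability at least $\exp(-O(k^2))$ under $Q$.
\end{corollary}

\begin{proof}
Let $f$ be the indicator of acceptance, so that $\RPQ(f)=\E_Pf/\sqrt{\E_Qf}$.
Lemma~\ref{lem:ld} with $m=0$ and the conjecture with $b=0.995$ give
$\RPQ(f)=O(C^{k^2})$.
\end{proof}

\subsection{Organization}

Section~\ref{sec:techniques} explains the ideas. Appendix~\ref{sec:main} proves
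Theorem~\ref{thm:main} and Appendix~\ref{sec:same} proves
Theorem~\ref{thm:same}. These two appendices are independent of each other.
Appendix~\ref{sec:ld} proves Lemma~\ref{lem:ld}.

\section{Techniques}\label{sec:techniques}

\subsection{Lower bound by cross-validation}

\paragraph{No projection is needed.}
The projection in \cite{DHSS25} bounds the entries of the estimate, so that
Bernstein's inequality gives an exponentially small probability of a false
alarm. But for constant $k$, Corollary~\ref{cor:test} is already contradicted by
a probability $o(1)$. Chebyshev's inequality gives that, and it uses only the
Frobenius norm of the estimate.

\paragraph{No decoupling is needed.}
We hold out pairs of vertices, whether or not they are edges, and condition on
the graph that the algorithm sees. The contributions of different pairs are then
exactly independent. The conditioning slightly changes the probability that a
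given pair was held out, and Cauchy--Schwarz bounds the effect. One computation
covers both the planted and the null model.

\subsection{Lower bound by polynomial approximation}

Without a shift of parameters we cannot hold out a constant fraction of the
graph. We can still rerandomize an $n^{-0.54}$ fraction of the pairs, since this
changes the planted law by $o(1)$ in total variation. Averaging over this noise
smooths the algorithm. Under $Q$, the smoothed algorithm is extremely close to a
polynomial of degree $n^{0.95}$.

Our test checks whether the smoothed algorithm and this polynomial differ on the
given input. Under $Q$ they almost never do. Under $P$ they differ with constant
probability, because the algorithm correlates with $M$ and, by
Lemma~\ref{lem:ld}, the polynomial does not.

Two points need care. We smooth an even tensor power of the output, so that
failed runs cannot cancel successful ones. We also approximate in $L^4$ rather
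than in $L^2$, so that Lemma~\ref{lem:ld} can be applied to the square of the
polynomial.

\section{Conclusion and future directions}

Hardness of recovery below the KS threshold follows from the low-degree
conjecture by moment computations, and it follows at the very parameters at
which the conjecture is assumed. We have not revisited the results of
\cite{DHSS25} on learning the model. Two questions remain.
\begin{itemize}
\item The test behind Theorem~\ref{thm:same} takes more than $\exp(n^{0.95})$
  steps, even for a polynomial-time recovery algorithm. Is there a
  polynomial-time reduction with no shift of parameters?
\item For diverging $k$, what is the correct factor in place of $k^2$ in
  Theorem~\ref{thm:same}?
\end{itemize}

\appendix

\section{Computational lower bound for recovery}\label{sec:main}

We prove Theorem~\ref{thm:main}. Suppose that an algorithm $A$ achieves rate
$n^{-1/2+\alpha}$ in $\SSBM(n,p,\e,k)$ in time $\exp(n^{0.99})$. Put
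$p_0=d_0/n$ and define $\eta$ and $r$ by
\[
  1-\eta=\frac{\e d}{\e_0d_0},\qquad \eta r=\Big(1-\frac\e{\e_0}\Big)p.
\]
Then $\gamma/2\le\eta\le1$ and $0\le r=O(p)$. In the main case $\e_0=\e$ we have
$r=0$, and held-out pairs are simply erased.

\begin{algorithmbox}[Test by cross-validation]\label{alg:cv}\mbox{}\\
\textbf{Input:} a graph $Y$.
\begin{enumerate}
\item For each pair $e$ draw $\xi_e\sim\Ber(\eta)$. Let $Y'_e=Y_e$ if $\xi_e=0$,
  and let $Y'_e$ be a fresh $\Ber(r)$ bit if $\xi_e=1$.
\item Compute $A=A(Y')$ and $g=\sum_{i\ne j}A_{ij}\,\xi_{ij}\,(Y_{ij}-p_0)$.
\item Accept if $g\ge n^{-1/2+\alpha/2}$.
\end{enumerate}
\end{algorithmbox}

\begin{lemma}\label{lem:var}
If $Y\sim\SSBM(n,p_0,\beta,k)$ with $\beta\in[0,1]$, then
$\E\big(g-\eta\beta p_0\iprod{A,M}\big)^2=O(d^3/n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:var} and Chebyshev's inequality,
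\[
  \big|g-\eta\beta p_0\iprod{A,M}\big|<n^{-1/2+\alpha/2}
\]
except with probability $O(d^3n^{-\alpha})=o(1)$. Under $Q$ we have $\beta=0$,
so the test accepts with probability $o(1)$.

Under $P$ we have $\beta=\e_0$. Given $x$, the bits $Y'_e$ are independent with
means
\[
  (1-\eta)(1+\e_0M_e)p_0+\eta r=(1+\e M_e)p.
\]
So $(x,Y')$ has exactly the law for which the algorithm is guaranteed, and
$\iprod{A,M}\ge n^{1/2+\alpha}/k$ with probability $\Omega(1)$. Since
$\e_0p_0\ge1/n$, in that event
$\eta\e_0p_0\iprod{A,M}=\Omega(n^{-1/2+\alpha})$. Hence the test accepts with
probability $\Omega(1)$.

Finally, $\e_0^2d_0\le\max\{(1-\gamma^2)k^2,\,1+\gamma\}=(1-\gamma^2)k^2$. So
Corollary~\ref{cor:test} applies to $P$ and $Q$, with $\gamma^2$ in place of
$\gamma$. As $k=O(1)$, this is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:var}}

\begin{proof}
Condition on $x$, on $Y'$ and on the coins of the algorithm. This fixes $A$.
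Given $x$, the triples $(Y_e,\xi_e,Y'_e)$ are independent, so the variables
$W_e=\xi_e(Y_e-p_0)$ remain independent under this conditioning. Let
$\pi_e=\Pr[\xi_e=1\mid x,Y'_e]$, and put $\pi_{ii}=0$. Given $x$ and $\xi_e=1$,
the bits $Y_e$ and $Y'_e$ are independent. Therefore $W_e$ has conditional mean
$\pi_e\beta p_0M_e$ and conditional second moment $O(p_0)$. Since $\norm A=1$,
\begin{equation}\label{eq:condvar}
  \E\Big(g-\beta p_0\sum_{i,j}\pi_{ij}A_{ij}M_{ij}\Big)^2=O(p_0).
\end{equation}
It remains to replace $\pi_{ij}$ by $\eta$. Given $x$, the variable $\pi_e$ has
mean $\eta$ and is a $[0,1]$-valued function of the single bit $Y'_e$. Its
variance is thus at most that of $Y'_e$, which is $O(p_0)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bias}
  \E\Big(\sum_{i,j}(\pi_{ij}-\eta)A_{ij}M_{ij}\Big)^2
  \le\sum_{i,j}\E(\pi_{ij}-\eta)^2=O(n^2p_0+n)=O(nd).
\end{equation}
Together, \eqref{eq:condvar} and \eqref{eq:bias} give the bound
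$O(p_0+p_0^2\,nd)=O(d^3/n)$.
\end{proof}

\section{Computational lower bound at the same parameters}\label{sec:same}

We prove Theorem~\ref{thm:same}. For complex $w$, define the noise operator by
$T_w\chi_S=w^{|S|}\chi_S$. For $\rho\in[0,1]$ we have
$T_\rho F(Y)=\E[F(Y')\mid Y]$, where the \emph{$\rho$-noisy copy} $Y'$ keeps
each $Y_e$ independently with probability $\rho$ and otherwise replaces it by a
fresh $\Ber(p)$ bit.

\begin{lemma}[Smoothed functions have low degree]\label{lem:approx}
Let $J=\lfloor n^{0.95}\rfloor$. There are a number $\rho\in(0,1)$ with
$1-\rho=O(n^{-0.54})$ and explicit numbers $c_0,\dots,c_J\in[-n,n]$ with the
following property. For every $F$ with values in the unit ball of a Euclidean
space, the polynomial $h=\sum_{|S|\le J}c_{|S|}\widehat F(S)\chi_S$ satisfies
\[
  \norm{T_\rho F-h}_{L^4}\le n\,e^{-n^{0.05}}.
\]
\end{lemma}

Suppose that an algorithm $A$ achieves rate $\omega(k^2/\sqrt n)$ in time
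$\exp(n^{0.99})$. Then there are a constant $c>0$ and $L=\omega(k\sqrt n)$ such
that $\iprod{A(Y),M}\ge L$ with probability at least $c$ under $P$. Let
\[
  m=2k^2,\qquad F(Y)=\E\big[A(Y)^{\otimes m}\bigm| Y\big],\qquad
  \Delta=T_\rho F-h,
\]
with $\rho$ and $h$ from Lemma~\ref{lem:approx}. Note that $m=n^{o(1)}$ and
$\norm h_{L^4}\le2$. Also $h(Y)=\E_{Y''\sim Q}[K(Y,Y'')F(Y'')]$ for the kernel
$K(Y,Y'')=\sum_{|S|\le J}c_{|S|}\chi_S(Y)\chi_S(Y'')$.

\begin{algorithmbox}[Test by polynomial approximation]\label{alg:poly}\mbox{}\\
\textbf{Input:} a graph $Y$.
\begin{enumerate}
\item Let $\widetilde\Delta$ be the average of $n^{10J}$ independent samples of
  $A(Y')^{\otimes m}-K(Y,Y'')A(Y'')^{\otimes m}$, where $Y'$ is a $\rho$-noisy
  copy of $Y$ and $Y''\sim Q$.
\item Accept if $\norm{\widetilde\Delta}\ge\frac12n^{-m}$.
\end{enumerate}
\end{algorithmbox}

\begin{lemma}\label{lem:planted}
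Under $P$, we have $\norm{\Delta(Y)}\ge n^{-m}$ with probability at least
$c/2-o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
The test runs in time $n^{O(J)}\exp(n^{0.99})\le\exp(n^{0.995})$. The kernel has
at most $n^{2J}$ terms, and $\chi_S^2\le n^{|S|}$ because $1/n\le p\le1/2$. So
each sample has norm at most $n^{4J}$. Its mean is $\Delta(Y)$. Hence, for every
input,
\[
  \E\norm{\widetilde\Delta-\Delta(Y)}^2\le n^{-2J}.
\]
By Lemma~\ref{lem:planted} and Chebyshev's inequality, the test accepts with
probability at least $c/2-o(1)$ under $P$. By Lemma~\ref{lem:approx} and
Markov's inequality, it accepts under $Q$ with probability at most
\[
  4n^{2m}\big(\norm\Delta_{L^2}^2+n^{-2J}\big)\le e^{-n^{0.05}}.
\]
This contradicts Corollary~\ref{cor:test}, since $k\le n^{o(1)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:planted}}

\begin{proof}
\emph{The smoothed algorithm correlates with $M$.}
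Let $Y'$ be a $\rho$-noisy copy of $Y\sim P$. Given $x$, the mean of $Y_e$ is
$q_e\in[p/2,2p]$, and the mean $q'_e$ of $Y'_e$ differs from it by at most
$(1-\rho)\e p$. So the Kullback--Leibler divergence of $(x,Y')$ from $(x,Y)$ is
at most
\[
  \max_x\sum_e\frac{(q'_e-q_e)^2}{q_e(1-q_e)}
  =O\big((1-\rho)^2\,n\,\e^2d\big)=O(k^2n^{-0.08})=o(1).
\]
By Pinsker's inequality, $\iprod{A(Y'),M}\ge L$ with probability at least
$c-o(1)$. Thus, with probability at least $c/2-o(1)$ over $(x,Y)$, this event
has conditional probability at least $c/2$. For such $(x,Y)$, since $m$ is even,
\begin{equation}\label{eq:large}
  \iprod{T_\rho F(Y),M^{\otimes m}}
  =\E\big[\iprod{A(Y'),M}^m\bigm| x,Y\big]\ge\tfrac c2L^m.
\end{equation}

\emph{The polynomial does not.}
Apply Lemma~\ref{lem:ld} to $H=h\otimes h$, with $2m$ in place of $m$. This $H$
has degree at most $2J$, and $\norm H_{L^2}=\norm h_{L^4}^2\le4$. As $m=2k^2$,
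\[
  \E_P\iprod{h(Y),M^{\otimes m}}^2\le4C^{k^2}(2Cmn)^m
  \le\big(O(k^2n)\big)^m=o(L^{2m}).
\]
So $\iprod{h(Y),M^{\otimes m}}\le\frac c4L^m$ with probability $1-o(1)$. When
this and \eqref{eq:large} both hold,
$\iprod{\Delta(Y),M^{\otimes m}}\ge\frac c4L^m\ge1$. The lemma follows because
$\norm{M^{\otimes m}}\le n^m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}

\begin{proof}
\emph{Contraction in a sector.}
We claim that, for complex-valued $f$,
\begin{equation}\label{eq:sector}
  \norm{T_{e^{-t}}f}_{L^4}\le\norm f_{L^4}
  \qquad\text{whenever }|t|\le2\Re t,\text{ that is, }|\arg t|\le\pi/3.
\end{equation}
The operator acts on one coordinate after another, so by Fubini's theorem we may
assume that $f$ is a function of one bit. For $\tau\ge0$ let
$f_\tau=\E f+e^{-\tau t}(f-\E f)$, and let $a,b$ be its two values. Then
\[
  \frac{d}{d\tau}\E|f_\tau|^4=-4p(1-p)\Re(t\zeta),
  \qquad \zeta=(a-b)\big(|a|^2\bar a-|b|^2\bar b\big).
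\]
With $y=(a-b)(\bar a+\bar b)$, expanding gives $4\zeta=|a-b|^4+2|y|^2+y^2$. This
is a nonnegative number plus a complex number at most half as large, so
$|\arg\zeta|\le\pi/6$ or $\zeta=0$. Hence $\Re(t\zeta)\ge0$, which proves
\eqref{eq:sector}.

\emph{A change of variable.}
Let $\psi(z)=z\exp\big(-20(1-z)^{3/5}\big)$, with the principal branch. It is
analytic in the unit disc, continuous and bounded by $1$ on its closure, and has
real Taylor coefficients. For $z=e^{i\phi}$ with $|\phi|\le\pi$, we have
$\psi(z)=e^{-t}$ with $t=20(1-z)^{3/5}-i\phi$. Put $\sigma=|1-z|^{3/5}$. Then
$|\phi|\le\frac\pi2|1-z|\le3\sigma$, so
\[
  |t|\le23\sigma\le40\cos(3\pi/10)\,\sigma\le2\Re t.
\]
Thus \eqref{eq:sector} applies to $T_{\psi(z)}$ on the whole unit circle.

\emph{Truncation.}
For real-valued $f$, expand $T_{\psi(z)}f=\sum_{j\ge0}z^jf_j$. Cauchy's formula
on the unit circle gives $\norm{f_j}_{L^4}\le\norm f_{L^4}$. Take
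$z_0=1-n^{-0.9}$ and $\rho=\psi(z_0)$, so that
$1-\rho\le n^{-0.9}+20n^{-0.54}$. Then
\begin{equation}\label{eq:trunc}
  \Big\lVert T_\rho f-\sum_{j\le J}z_0^jf_j\Big\rVert_{L^4}
  \le\frac{z_0^{J+1}}{1-z_0}\norm f_{L^4}\le n\,e^{-n^{0.05}}\norm f_{L^4}.
\end{equation}
The truncated sum equals $\sum_Sc_{|S|}\widehat f(S)\chi_S$, where $c_\ell$ is
the degree-$J$ Taylor polynomial of $\psi^\ell$ evaluated at $z_0$. These
numbers can be computed by power series arithmetic. Since $|\psi|\le1$, we have
$|c_\ell|\le J+1\le n$. Since $\psi(0)=0$, we have $c_\ell=0$ for $\ell>J$.

For vector-valued $F$, apply \eqref{eq:trunc} to $f=\iprod{Z,F}$ with $Z$ a
standard Gaussian vector. Raise both sides to the fourth power and average over
$Z$, using $\E\iprod{Z,v}^4=3\norm v^4$.
\end{proof}

\section{The low-degree bound}\label{sec:ld}

We prove Lemma~\ref{lem:ld}. The reduction to the overlap of two independent
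labelings is standard \cite{BBKMW21}. We then compare the moments of the overlap
with Gaussian moments directly, which avoids the net argument used there.

\begin{proof}[Proof of Lemma~\ref{lem:ld}]
\emph{Reduction to the overlap.}
Let $s=\e^2p/(1-p)$ and $M_S=\prod_{e\in S}M_e$. Then
$\E[\chi_S(Y)\mid x]=s^{|S|/2}M_S$. Expanding $H$ in the basis $(\chi_S)$ and
using Cauchy--Schwarz,
\[
  \big(\E_P\iprod{H(Y),M^{\otimes m}}\big)^2\le\norm H_{L^2}^2\,\Sigma,
  \qquad
  \Sigma=\sum_{|S|\le D}s^{|S|}\,\big\lVert\E[M_SM^{\otimes m}]\big\rVert^2.
\]
Let $M'$ be the membership matrix of independent labels $x'$. Then
$\E\iprod{M,M'}^{t+m}$ is the sum of
$\norm{\E[M_{i_1j_1}\cdots M_{i_tj_t}M^{\otimes m}]}^2$ over all sequences of
$t$ ordered pairs. Each set $S$ of size $t$ arises from $2^tt!$ of these
sequences, so
\begin{equation}\label{eq:overlap}
  \Sigma\le\sum_{t\le D}\frac{(s/2)^t}{t!}\,\E\iprod{M,M'}^{t+m}.
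\end{equation}

\emph{Moments of the overlap.}
For $a\in[k]$ let $u_a=e_a-\frac1k\mathbf 1\in\R^k$, so that
$M_{ij}=\iprod{u_{x_i},u_{x_j}}$. Then $\iprod{M,M'}=\norm V^2$ for
$V=\sum_iu_{x_i}\otimes u_{x'_i}\in\R^{k^2}$. The summands are independent and
centered, with norm at most $1$ and covariance at most $k^{-2}I$. Using
$e^y\le1+y+\frac12y^2e^{|y|}$, we get, for every unit vector $w$ and $\theta>0$,
\[
  \frac{\theta^{2\ell}}{(2\ell)!}\,\E\iprod{w,V}^{2\ell}
  \le\E\cosh\big(\theta\iprod{w,V}\big)
  \le\exp\Big(\frac{n\theta^2e^\theta}{2k^2}\Big).
\]
For $1\le\ell\le2D$ choose $\theta^2=2\ell k^2/n$, which is $o(1)$ uniformly in
$\ell$. By homogeneity, every $w\in\R^{k^2}$ satisfies
\[
  \E\iprod{w,V}^{2\ell}
  \le(2\ell)!\,\Big(\frac{(e+o(1))\,n}{2\ell k^2}\Big)^{\ell}\norm w^{2\ell}.
\]
Now let $w$ be a standard Gaussian vector $Z$, and average. The left side
becomes $\frac{(2\ell)!}{2^\ell\ell!}\E\norm V^{2\ell}$. Since
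$\ell!\,(e/\ell)^\ell\le e\sqrt\ell$, there is $C_0=C_0(\gamma)\ge1$ with
\begin{equation}\label{eq:moments}
  \E\iprod{M,M'}^\ell\le C_0\,\nu^\ell\,\E\norm Z^{2\ell}
  \quad\text{for }0\le\ell\le2D,
  \qquad \nu=\Big(1+\frac\gamma2\Big)\frac n{k^2}.
\end{equation}

\emph{Summation.}
We have $\nu\le n$ and, for large $n$,
\[
  s\nu\le\frac{(1-\gamma)(1+\gamma/2)}{1-p}\le1-\frac\gamma2.
\]
Insert \eqref{eq:moments} into \eqref{eq:overlap}, and use
$y^m\le(8m/\gamma)^me^{\gamma y/8}$ for $y\ge0$. This gives
\[
  \Sigma\le C_0\,n^m\,\E\Big[\norm Z^{2m}e^{(1-\gamma/2)\norm Z^2/2}\Big]
  \le C_0\Big(\frac{8mn}\gamma\Big)^m\,\E\,e^{(1-\gamma/4)\norm Z^2/2}
  =C_0\Big(\frac{8mn}\gamma\Big)^m\Big(\frac4\gamma\Big)^{k^2/2}.
\]
Taking square roots proves the lemma.
\end{proof}

\end{document}
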